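\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\def \A{{\mathbb A}}
\def \C{{\mathbb C}}
\def \Z{{\mathbb Z}}
\def \p{{\mathbb P}}
\def \Q{{\mathbb Q}}
\def \F{{\mathbb F}}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\begin{document}
\title{Density of lines on cubic fourfolds over the ground field\\
and over extensions of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A variety $V$ over a field $k$ satisfies potential density when $V(K)$ is Zariski dense for some finite extension $K$ of $k$. Over number fields, this is expected of all smooth projective varieties with trivial canonical bundle (see \cite{Cam}). When it is known, one can ask how large $K$ has to be, and whether $k$ itself will do.

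Let $X\subset\p^5$ be a smooth cubic fourfold. Its variety of lines $F$ is a hyper-K\"ahler fourfold \cite{BD}, which carries a rational self-map $\phi$ of degree $16$ discovered by Voisin \cite{Vo}. Amerik and Voisin \cite{AV} proved that $F$ satisfies potential density for many cubics defined over number fields. Amerik, Bogomolov and Rovinsky \cite{ABR} obtained the same conclusion whenever $F$ has geometric Picard number one, and Gong \cite{Go} whenever $F$ has a rational Lagrangian fibration. Very recently Xu \cite{Xu} proved it for all smooth cubics in characteristic zero.

In these statements the extension $K$ is not specified, and the rational points come from infinitely many abelian surfaces. In Picard number one, Amerik and Campana \cite{AC} showed that a very general complex point of $F$ has a dense orbit under $\phi$. Whether an algebraic point can have a dense orbit is left open in \cite{AV}, \cite{ABR} and \cite{Am2}. This is a case of the Zariski dense orbit conjecture (see \cite{Xie}).

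In this paper we bound the degree of $K$ by an absolute constant, and we obtain the density from a single orbit. Say that $\ell\in F$ has a {\it generic orbit} if all the iterates $\phi^n(\ell)$, $n\geq0$, are defined, and each proper closed subset of $F$ contains $\phi^n(\ell)$ for only finitely many $n$.

\begin{theo}\label{main}
Let $X$ be any smooth cubic fourfold over a field $k$ of characteristic zero. There exist an extension $K$ of $k$ with $[K:k]\leq 18$, and a line $\ell\in F(K)$ with generic orbit. In particular $F(K)$ is Zariski dense. If $X(k)\neq\emptyset$, one can take $[K:k]\leq 6$.
\end{theo}

If $X$ contains a line defined over a number field $k$, then as a rule no extension is needed. To make this precise, take coordinates $x_0,x_1,y_0,y_1,y_2,w$ on $\p^5$, and let $\mathcal A$ be the vector space, of dimension $48$, of the cubic forms
$$f=w^2(ax_0+bw)+y_0q_0+y_1q_1+y_2q_2,$$
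where $a,b$ are constants and the $q_i$ are quadratic forms. They all vanish on the line $\ell_0=\{y_0=y_1=y_2=w=0\}$. Every pair $(X,\ell)$ defined over $k$ can be put in this form over $k$: it suffices to choose a plane tangent to $X$ along $\ell$, and a point of $\ell$ on the residual line. We order the forms with coefficients in $\mathcal O_k$ by the largest absolute value of a conjugate of a coefficient.

\begin{theo}\label{ground}
1) Let $k$ be a number field. For a set of forms $f\in\mathcal A(\mathcal O_k)$ of density one, the cubic $\{f=0\}$ is smooth, $F$ has geometric Picard number one, and $\ell_0$ has a generic orbit, so that $F(k)$ is Zariski dense. Among all the integral cubic forms vanishing on $\ell_0$, the same holds for a set of positive lower density.

2) The cubic
\begin{equation}\label{example}
x_0^2y_0+2x_0x_1y_2+x_1^2y_1+18x_0w^2+2x_1y_0^2+5(y_1^3+y_2^3+w^3)=0
\end{equation}
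is smooth, and $\ell_0$ has a generic orbit. Thus $F(\Q)$ is Zariski dense.
\end{theo}

The next statement shows that the constant $18$ is within a factor $2$ of the best one. It also shows that, in the generality of Theorem \ref{main}, one rational line does not always give density over the ground field.

\begin{prop}\label{limits}
1) Let $k=\Q(a_1,\ldots,a_5)$, where the $a_i$ are indeterminates. If the cubic $x_0^3+\sum a_ix_i^3=0$ contains a line defined over a finite extension $K$ of $k$, then $9$ divides $[K:k]$.

2) Let $k=\Q(a_1,a_2,a_3)$. For the cubic $x_0^3+x_1^3+a_1(x_2^3+x_3^3)+a_2x_4^3+a_3x_5^3=0$, the set $F(k)$ is neither empty nor Zariski dense.
\end{prop}

We do not know whether $18$ is optimal, nor whether an example as in 2) exists over a number field.

The proofs rest on a criterion for a given line to have a generic orbit (Proposition \ref{criterion}). It has two hypotheses. The first, of $p$-adic origin, forces the closure of the orbit to contain a preimage of the line. The second is that all the preimages are Galois conjugate. Together they imply that $\phi$ has its full degree $16$ on the closure of the orbit. This combination of $p$-adic interpolation and Hilbert irreducibility appears in Xu's paper \cite{Xu}, where it is applied to orbits of abelian surfaces. To apply it to points, and to control their field of definition, we need two geometric results valid for all smooth cubics.

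The first one, proved in section \ref{secrec}, is that $\phi$ has a fixed point at which it is \'etale, either on $F$ or on a blow-up of $F$. For a general cubic the triple lines provide such points, and their $p$-adic neighbourhoods were first exploited in \cite{ABR}.

The second one, proved in section \ref{secinv}, is that there is no cycle of proper subvarieties along which $\phi$ has degree $16$. For a general cubic, a similar situation is excluded in \cite[section 2]{AV} by means of the eigenvalues of $\phi^*$ computed by Amerik \cite{Am}. Planes and Eckardt points in $X$ produce excess terms in that computation. We replace it by an inequality coming from the conic bundle attached to a line, in which the excess can be bounded. The necessary facts on this conic bundle are established in section \ref{preli}. The three statements above are proved in section \ref{secfields}.

\section{Preliminaries\label{preli}}

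Geometric statements will be proved over $\C$, which is enough since all our data are defined over finitely generated fields. Write $X=\{f=0\}\subset\p(W)$. A linear subspace of $\p(W)$ and the corresponding subspace of $W$ are denoted by the same letter. Let $H$ be the Pl\"ucker class and $\omega$ the symplectic form of $F$. The standard facts recalled in the next paragraphs can be found in \cite{CG} and \cite{Hu}.

For $\ell\in F$, consider
$$\gamma_\ell:W/\ell\rightarrow S^2\ell^*,\qquad v\mapsto(\partial_vf)_{\mid\ell}.$$
As $X$ is smooth, the image of $\gamma_\ell$ has no base point, so its dimension is $3$ or $2$. The line is accordingly of the first or of the second type. The subscheme $S\subset F$ defined by $\bigwedge^3\gamma=0$ has dimension $2$. A plane $\Pi\supset\ell$ is tangent to $X$ along $\ell$ exactly when $\Pi/\ell\subset\ker\gamma_\ell$. Then either $\Pi\subset X$, or $\Pi\cap X=2\ell+\ell'$ for a line $\ell'$.

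There are finitely many planes in $X$. Let $F^0$ be the set of lines of the first type contained in none of them; its complement has codimension $2$. Voisin's map is the morphism $\phi:F^0\rightarrow F$, $\ell\mapsto\ell'$.

On any smooth variety parameterizing plane sections $2\ell+\ell'$ of $X$, the class of $2\ell+\ell'$ in $CH_1(X)$ is constant. By Mumford's theorem we have on such a variety
\begin{equation}\label{mumford}
{\ell'}^*\omega=-2\,\ell^*\omega
\end{equation}
(see \cite{Vo}, \cite[section 1]{AV}). In particular $\phi$ is \'etale on $F^0$, and has degree $16$. Let $F_m$ be the open set of the $\ell$ such that $\ell,\ldots,\phi^{m-1}(\ell)\in F^0$, with $F_0=F$. By a {\it preimage} under $\phi^m$ we always mean a geometric point of $F_m$. By Zariski's main theorem, a point of $F$ has at most $16^m$ preimages, the points with exactly $16^m$ preimages form an open set, and over this set $\phi^m:F_m\rightarrow F$ is finite \'etale.

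A point $e\in X$ is an {\it Eckardt point} if $T_eX\cap X$ is a cone with vertex $e$. In suitable coordinates we then have $f=x_0^2y_0+g$, where $g$ does not involve $x_0$ and $e=(1:0:\cdots:0)$. The lines through $e$ are of the second type and form a smooth cubic surface $S_e\subset F$. The group of projective automorphisms of $X$ is finite, and $e$ is determined by the involution $x_0\mapsto-x_0$, so there are finitely many Eckardt points.

The following formulas are due to Amerik \cite{Am} when $X$ is general.

\begin{lemm}\label{classes}
Let $\Gamma$ be a smooth irreducible variety and $\ell:\Gamma\rightarrow F$ a morphism whose image meets $F^0$. Assume that the tangent plane $\Pi$ and the residual line $\ell'$ extend to morphisms on $\Gamma$. Put $H_0=\ell^*H$, $H_1={\ell'}^*H$ and $G=c_1(\Pi^*)$. Then the subscheme $E=\ell^{-1}(S)$ is a divisor, and there is a divisor $E'\geq0$ such that
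$$G=3H_0-E,\qquad H_1=7H_0-3E-E'.$$
\end{lemm}
{\bf Proof.} We view $\bigwedge^3\gamma$ as a section of $(W/\ell)(2H_0)$, with zero scheme $E$. Generically it spans the kernel of $\gamma$. Hence it is a non-zero section of the line subbundle $(\Pi/\ell)(2H_0)$, whose class is $3H_0-G$. Next, $f_{\mid\Pi}$ is a non-zero section of $(\Pi/\ell)^{-2}\otimes(\Pi/\ell')^{-1}$. Its divisor $E'$ has class $3G-2H_0-H_1$.
\cqfd

We now describe the fibres of $\phi$. Given $\ell\in F$, choose coordinates $x_0,x_1,y_0,\ldots,y_3$ with $\ell=\{y=0\}$, and write
$$f=L_{00}x_0^2+2L_{01}x_0x_1+L_{11}x_1^2+2Q_0x_0+2Q_1x_1+R,$$
where $L_{ij}$, $Q_i$, $R$ are forms in $y$ of degrees $1$, $2$, $3$. The rank of $\gamma_\ell$ is the dimension of the span of the $L_{ij}$. A point $y\in\p(W/\ell)=\p^3$ corresponds to the plane $\Pi=\{(x_0,x_1,ty)\}$. The conic residual to $\ell$ in $\Pi\cap X$ has equation $f(x_0,x_1,ty)/t$ and matrix
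$$M=\begin{pmatrix}L_{00}&L_{01}&Q_0\\ L_{01}&L_{11}&Q_1\\ Q_0&Q_1&R\end{pmatrix}.$$
Thus $M$ is a section of $S^2\Pi^*\otimes\mathcal O(1)$, where $\Pi=\mathcal O^2\oplus\mathcal O(-1)$. Let $N(\ell)\subset\p^3$ be the subscheme defined by its $2\times2$ minors.

The derivative of $M$ in a direction $v$ is the quadratic form $(\partial_vf)_{\mid\Pi}$. This has two consequences.

(a) At a point where $M=0$, that is $\Pi\subset X$, the linear part of $M$ is a net of conics without base point. Such points are isolated zeros of $M$.

(b) At a point where $M$ has rank one, the conic is a double line $2\lambda$. There $N(\ell)$ is defined by three equations, whose differential is the map $W/\Pi\rightarrow S^2\lambda^*$ induced by $\gamma_\lambda$.

It follows that $\dim N(\ell)\leq1$, and that {\it the preimages of $\ell$ under $\phi$ correspond bijectively to the reduced isolated points of $N(\ell)$}. For general $X$ all the $N(\ell)$ are finite (see \cite{Am}). For arbitrary $X$ we have the following.

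\begin{prop}\label{fibres}
There is a finite set $Z\subset F$ with the following property. If $\ell\notin Z$ and $N(\ell)$ is infinite, then $\ell$ passes through an Eckardt point. Choose then any coordinates in which $L_{00}=y_0$, $L_{11}=y_1$, $L_{01}=0$. Up to exchanging the indices $0$ and $1$, the only curve in $N(\ell)$ is the plane quartic
$$\Xi=\{y_0=y_1R-Q_1^2=0\},$$
and this quartic is reduced and irreducible.
\end{prop}
{\bf Proof.} Let $Z$ consist of the lines contained in two planes of $X$, the lines through two Eckardt points, and the lines which are eigenspaces of a linear involution preserving $X$. Let $\ell\notin Z$, and let $\Xi\subset N(\ell)$ be an irreducible curve, of degree $d$ and geometric genus $g$. The matrix $M$ vanishes at one point $o$ at most. Let $r$ be the multiplicity of $\Xi$ at $o$, with $r=0$ if there is no such point. We claim that
\begin{equation}\label{genus}
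d-r=2g-2.
\end{equation}

Blow up $o$ if it exists, and let $D$ be the exceptional divisor ($D=0$ otherwise). Put $\mathcal L=\mathcal O(1)(-D)$. By (a), $M$ defines a nowhere vanishing section $M'$ of $S^2\Pi^*\otimes\mathcal L$. At a point where $M'$ has rank one, with kernel $\lambda$, the derivatives of $M'$ cut out on $\lambda$ a linear system without base point. This follows from (b) away from $D$, and from (a) on $D$. The rank one locus of $M'$ therefore has tangent spaces of dimension at most $1$. So the strict transform $\Xi'$ of $\Xi$ is smooth, and its normal bundle $\mathcal N$ is a subbundle of rank $2$ of $S^2\lambda^*\otimes\mathcal L$, whose fibres are pencils without base point.

The annihilator of such a pencil is spanned by a non-degenerate element of $S^2\lambda$. Taking discriminants, we see that the quotient of $S^2\lambda^*\otimes\mathcal L$ by $\mathcal N$ has degree $\deg\lambda^*+\deg\mathcal L$. Hence
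$$\deg\mathcal N=2(\deg\lambda^*+\deg\mathcal L).$$
On $\Xi'$ we have $\deg\mathcal L=d-r$, and $M'$ gives an isomorphism $(\Pi/\lambda)^2\cong\mathcal L$. Thus $\deg\lambda^*=d+(d-r)/2$ and $\deg\mathcal N=5d-3r$. By adjunction $\deg\mathcal N=4d-2r+2g-2$, which proves (\ref{genus}).

Suppose that $\ell$ is of the first type. Then $\Xi$ lies on the irreducible quadric cone $\delta:=L_{00}L_{11}-L_{01}^2=0$, and on the cubics
$$\Delta_0=L_{11}Q_0-L_{01}Q_1,\qquad\Delta_1=L_{00}Q_1-L_{01}Q_0.$$
If $\Delta_i=\delta m_i$ for $i=0,1$, then $Q_i=\sum_jL_{ij}m_j$. Using $x_i+m_i$ as coordinates in place of $x_i$, we get $Q_0=Q_1=0$. Then $(x,y)\mapsto(-x,y)$ preserves $X$, and $\ell\in Z$. So one of the $\Delta_i$ cuts out a sextic curve on the cone. This sextic contains a line of the cone, whence $d\leq5$.

We have $r\leq d$, with equality only for a line, so (\ref{genus}) gives $g\geq2$. In particular $\Xi$ is not a component of a plane section of the cone. By Castelnuovo's bound, $d=5$ and $g=2$. Then $r=3$, and the projection from $o$ maps $\Xi$ birationally onto a conic, which is absurd.

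Thus $\ell$ is of the second type. A pencil without base point in $S^2\ell^*$ is spanned by two squares, so coordinates as in the statement exist. Then $\delta=y_0y_1$, and we may assume that $\Xi$ lies in the plane $y_0=0$. If $d\leq3$, then (\ref{genus}) gives $r\geq3$, which is impossible for an irreducible plane curve of degree at most $3$. So $d\geq4$.

The minor $y_0R-Q_0^2$ shows that $Q_0$ vanishes on $\Xi$, hence on the whole plane. Therefore $f_{\mid y_0=0}$ does not involve $x_0$, and the point $x_1=y=0$ of $\ell$ is an Eckardt point. In the plane $y_0=0$ the first row of $M$ vanishes, and $N(\ell)$ is defined by the quartic $y_1R-Q_1^2$. This quartic is non-zero since $\dim N(\ell)\leq1$, so it is the equation of $\Xi$. Finally, a curve of $N(\ell)$ in the plane $y_1=0$ would give a second Eckardt point on $\ell$.
\cqfd

\section{Recurrence\label{secrec}}

Let $m\geq1$. We say that $\ell\in F$ is {\it $m$-recurrent} if all the $\phi^n(\ell)$ lie in $F^0$, and if a closed subset of $F$ which contains $\phi^{mn}(\ell)$ for infinitely many $n$ contains it for all $n\geq0$. This property is insensitive to extensions of the base field. The purpose of this section is to find recurrent lines in any family dominating $F$.

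\begin{prop}\label{recurrent}
Assume that $k$ is finitely generated over $\Q$. Let $Y$ be a smooth geometrically irreducible $k$-variety and $\rho:Y\rightarrow F$ a dominant morphism. There exist an embedding $k\subset\Q_p$, an integer $m\geq 1$ and a non-empty open set $\Omega\subset Y(\Q_p)$ such that $\rho(y)$ is $m$-recurrent for all $y\in\Omega$.
\end{prop}

We start with the $p$-adic tool, which is well known. Let $p$ be odd, let $\mathcal U$ be a smooth $\Z_p$-scheme of relative dimension $4$, and let $\bar o\in\mathcal U(\F_p)$. Let $\psi$ be a morphism from a neighbourhood of $\bar o$ to $\mathcal U$ which fixes $\bar o$ and is \'etale there. Formal coordinates $z$ identify the residue disc of $\bar o$ in $\mathcal U(\Z_p)$ with $(p\Z_p)^4$, and
$$\psi(z)=pc+Jz+\cdots,\qquad c\in\Z_p^4,\quad J\in GL_4(\Z_p).$$

\begin{lemm}\label{padic}
Let $m$ be a multiple of the order of the affine transformation $u\mapsto c+Ju$ of $\F_p^4$, and let $z$ be in the residue disc. A closed subset of $\mathcal U_{\Q_p}$ which contains $\psi^{mn}(z)$ for infinitely many $n$ contains it for all $n\geq0$.
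\end{lemm}
{\bf Proof.} Put $z=pu$. The functions regular near $\bar o$ become elements of the Tate algebra $\Z_p\langle u\rangle$. So do the components of $\psi$ in the coordinates $u$, and $\psi^m(u)\equiv u$ modulo $p$. By Poonen's form \cite[Theorem 1]{Po} of Bell's interpolation theorem, there is a tuple $\Psi\in\Z_p\langle u,n\rangle^4$ such that $\Psi(u,n)=\psi^{mn}(u)$ for all integers $n\geq0$. It remains to recall that a non-zero element of $\Z_p\langle n\rangle$ has finitely many zeros in $\Z_p$.
\cqfd

The geometric input is the following.

\begin{prop}\label{fixed}
There exist a birational morphism $\pi:F'\rightarrow F$, which is either the identity or the blow-up of a surface $S_e$, a point $o\in F'$ and a Zariski neighbourhood $U$ of $o$, with the following properties. The map $\psi=\pi^{-1}\circ\phi\circ\pi$ is regular and \'etale on $U$, it fixes $o$, and it sends $U\cap\pi^{-1}(F^0)$ into $\pi^{-1}(F^0)$.
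\end{prop}

We admit this for a moment.

\medskip
\noindent{\bf Proof of Proposition \ref{recurrent}.} We may choose $F'$, $o$ and $U$ over $\overline k$. Take a smooth projective model $Y'$ of $Y_{\overline k}$ mapping onto $F'$, and a point $o'\in Y'$ above $o$. All these data are defined over a finite extension $k_1$ of $k$. Spread them out over a finitely generated ring $A$ with fraction field $k_1$, in such a way that the model of $U$ is smooth, $o$ is a section of it, and $\psi$ is regular and \'etale along this section.

By Cassels' embedding theorem \cite{Cas}, there are an odd prime $p$ and an embedding $k_1\subset\Q_p$ with $A\subset\Z_p$. The residue disc of $o$ is contained in $U(\Q_p)$ and is stable under $\psi$. By Lemma \ref{padic}, there is an $m$ such that every point of this disc lying over $F^0$ gives an $m$-recurrent line. The inverse image of the disc in $Y'(\Q_p)$ is open and contains the smooth point $o'$, so it is Zariski dense. We obtain $\Omega$ by removing from it a proper Zariski closed subset.
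\cqfd

\noindent{\bf Proof of Proposition \ref{fixed}.} {\it Assume first that $X$ has no Eckardt point.} For a general cubic, the lines $\ell$ such that $\Pi\cap X=3\ell$ for some plane $\Pi$ form a surface of class $21c_2$, where $c_2$ is the second Chern class of the tautological bundle \cite[Theorem A]{GK}. By specialization, $F$ carries an effective cycle of class $21c_2$, made of lines $\ell$ such that, for some $\Pi\supset\ell$, the form $f_{\mid\Pi}$ is a multiple (possibly zero) of the cube of the equation of $\ell$.

The class $c_2$ is represented by the surface of lines of a hyperplane section of $X$, on which $\omega$ vanishes \cite[section 1]{AV}. So the integral of $\omega\wedge\overline\omega$ over our cycle is zero, and all its components are isotropic. The lines meeting a general plane of $\p^5$ have class $H^2-c_2$, and $c_2(H^2-c_2)=45-27>0$. Since a general plane is disjoint from the planes of $X$, there is a component $T$ whose general member lies in no plane of $X$.

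Suppose that $T\subset S$. Over a dense smooth open subset of $T$, the pairs $(\ell,\Pi)$ with $\Pi$ tangent along $\ell$ form a $\p^1$-bundle, on which the residual line $\ell'$ is defined. By (\ref{mumford}), the image of $\ell'$ is isotropic, so it has dimension at most $2$. The fibres of this map inject into the schemes $N(\ell')$, so they have dimension at most $1$. Thus $N(\ell')$ is infinite for a two-dimensional family of lines $\ell'$, contrary to Proposition \ref{fibres}. Hence a general point $o$ of $T$ lies in $F^0$. It is fixed by $\phi$, and we take $F'=F$ and $U=F_2$.

\smallskip
{\it Assume now that $X$ has an Eckardt point $e$.} Let $\ell$ be a general point of $S_e$. We can write
$$f=x_0^2y_0+x_1^2y_1+2x_1Q_1(y)+R(y),\qquad\ell=\{y=0\},\quad e=\{x_1=y=0\}.$$
The restriction $q$ of $Q_1$ to $\Lambda:=\ker\gamma_\ell=\{y_0=y_1=0\}\subset W/\ell$ is the second fundamental form of the cubic surface $S_e$ at a general point. So $q$ is non-degenerate. Also $\ell$ lies in no plane of $X$, since such a plane would give a line of $S_e$ through this point.

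The tangent vectors to $F$ at $\ell$ are the deformations $y=\varepsilon(ax_0+bx_1)$ with $a,b\in\Lambda$. Those tangent to $S_e$ are given by $a=0$, and we call $a$ the normal component. The derivative of $\gamma$ in the direction $(a,b)$, viewed as a map from $\ker\gamma_\ell$ to ${\rm coker}\,\gamma_\ell=\C x_0x_1$, is
$$v\mapsto 4q(a,v)x_0x_1.$$
Therefore, near $\ell$, the scheme $S$ is smooth and equal to $S_e$, and the blow-up $\pi:F'\rightarrow F$ of $S_e$ is the variety of pairs formed by a line and a plane tangent along it. The normal direction $a$ corresponds to the plane $\langle\ell,v\rangle$ with $q(a,v)=0$.

The residual line defines a morphism $\widetilde\phi$ from a neighbourhood of $\pi^{-1}(\ell)$ to $F$. It sends the exceptional divisor $E$ into $S_e$, because a plane tangent along a line through $e$ is contained in $T_eX$, and cuts $X$ in lines through $e$. Choose $v\neq0$ with $q(v,v)=0$, and put $\Pi=\langle\ell,v\rangle$ and $o=(\ell,\Pi)$. The point $o$ is the normal direction $v$. As $\Pi\cap X=3\ell$, we have $\widetilde\phi(o)=\ell$.

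Let $\tau$ be an equation of $E$ at $o$, and let $n_1,n_2$ be equations of $S_e$ at $\ell$. Write $\widetilde\phi^*n_i=\tau\nu_i$. Then
$$\widetilde\phi^*(dn_1\wedge dn_2)=\tau\,d\tau\wedge(\nu_1d\nu_2-\nu_2d\nu_1)+\tau^2d\nu_1\wedge d\nu_2.$$
But $\widetilde\phi^*\omega^2=4\pi^*\omega^2$ is the product of $\tau$ by a form which does not vanish at $o$. So $\nu_1$ and $\nu_2$ do not both vanish at $o$. This means that $\widetilde\phi$ lifts near $o$ to a morphism $\psi$ with values in $F'$, and that $\psi^*E=E$. The equality $\psi^*\pi^*\omega^2=4\pi^*\omega^2$ then shows that $\psi$ is \'etale at $o$.

To compute $\psi(o)$, take an arc $(\ell_t,\Pi_t)$ through $o$, transverse to $E$, and let $\ell'_t$ be the residual line. At $t=0$, the normal component $a$ of the derivative of $\ell_t$ is a multiple of $v$. The normal component $a'$ of the derivative of $\ell'_t$ is non-zero and represents $\psi(o)$. Since $\ell_t$ and $\ell'_t$ lie in $\Pi_t$, the derivative of $\Pi_t$, which is a linear map $\Pi\rightarrow W/\Pi$, sends $e$ both to the class of $a$ and to the class of $a'$. The first class is zero, so $a'$ is a multiple of $v$, and $\psi(o)=o$.

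Finally, $F\setminus F^0$ coincides with $S_e$ near $\ell$, and $\psi^*E=E$ near $o$. So any sufficiently small $U$ has the last property required.
\cqfd

\section{Study of invariant subvarieties\label{secinv}}

This section contains the proof of our criterion.

\begin{prop}\label{criterion}
Let $X$ be a smooth cubic fourfold over a field $K$ of characteristic zero, and let $\ell\in F(K)$ be $m$-recurrent. Assume that $\ell$ has $16^m$ preimages under $\phi^m$, and that they are all conjugate over $K$. Then $\ell$ has a generic orbit.
\end{prop}

It will be deduced from a purely geometric statement.

\begin{prop}\label{nocycle}
There is no family $(V_i)_{i\in\Z/m\Z}$ of irreducible closed subvarieties $V_i\neq F$, all meeting $F^0$, such that for each $i$ the map $\phi$ induces a dominant map $V_i\dashrightarrow V_{i+1}$ of degree $16$.
\end{prop}

\subsection{A Galois argument}

We show here that Proposition \ref{nocycle} implies Proposition \ref{criterion} (compare \cite[section 3]{Xu}). Put $\psi=\phi^m:F_m\rightarrow F$, and let $V$ be the Zariski closure of $\{\psi^n(\ell),\,n\geq0\}$. It is defined over $K$. One of its geometric components contains $\psi^n(\ell)$ for infinitely many $n$, so $V$ is geometrically irreducible by recurrence. As $\psi$ is quasi-finite, it induces a dominant map $V\cap F_m\rightarrow V$.

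The point $\ell$ is a smooth point of $V$. Indeed, some $\psi^n(\ell)$ is a smooth point. Since $\psi^n$ is \'etale, $(\psi^n)^{-1}(V)$ is smooth of dimension $\dim V$ at $\ell$. Near $\ell$ it contains $V$, so it coincides with $V$.

Let $V'$ be the open set of smooth points of $V$ having $16^m$ preimages. It contains $\ell$, and $\psi^{-1}(V')\rightarrow V'$ is finite \'etale. The closed subset $V\cap\psi^{-1}(V')$ of $\psi^{-1}(V')$ is irreducible of dimension $\dim V$. So it is a connected component, and it maps onto $V'$. It thus contains a preimage of $\ell$. Being defined over $K$, it contains all of them. Hence $\psi_{\mid V}$ has degree $16^m$.

Let $V_i$ be the closure of $\phi^i(V\cap F_m)$, for $0\leq i\leq m$. We have $V_m=V_0$. The maps $V_i\dashrightarrow V_{i+1}$ have degree at most $16$, so they all have degree $16$. By Proposition \ref{nocycle}, $V=F$.

Suppose finally that a proper closed subset $D$ contains $\phi^n(\ell)$ for infinitely many $n$. For some $i<m$, the closure of $(\phi^i)^{-1}(D)$ then contains $\psi^n(\ell)$ for infinitely many $n$. By recurrence it contains $V=F$, which is absurd.
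\cqfd

In the rest of the section, we assume that a family $(V_i)$ as in Proposition \ref{nocycle} exists. The $V_i$ have the same dimension, which is clearly not zero. Let $d_i>0$ be the degree of $V_i$ with respect to $H$.

\subsection{Case of curves and of divisors}

If the $V_i$ are curves, Lemma \ref{classes} applied to the normalization of $V_i$ gives $16d_{i+1}\leq7d_i$. Summing over $i$ we get a contradiction.

Suppose that the $V_i$ are divisors. As $\phi$ is \'etale on $F^0$, the divisor $\phi^*V_{i+1}$ is reduced and each of its components dominates $V_{i+1}$. All the preimages of a general point of $V_{i+1}$ lie in $V_i$, so $\phi^*V_{i+1}=V_i\cap F^0$.

Let $C$ be the intersection of $F$ with three general hyperplanes. It is a complete curve contained in $F^0$. We have $\phi_*[C]=7[C]$ in $H_2(F,\Q)$. Indeed, under a small deformation of $X$ the curve $C$ deforms and stays in $F^0$, so it suffices to check this when $F$ has Picard number one. All classes of curves are then proportional, and $\phi^*H=7H$ on $F^0$ by Lemma \ref{classes}. It follows that $d_i=V_{i+1}\cdot\phi_*C=7d_{i+1}$ for all $i$, which is again impossible.

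\subsection{Case of surfaces}

Let $\Gamma_i\rightarrow V_i$ be a projective desingularization on which the tangent plane and the residual line are morphisms. We use the notation of Lemma \ref{classes} on $\Gamma_i$. Thus $d_i=H_0^2$, and we put $e_i=E\cdot H_0\geq0$. As $H_0$ and $H_1$ are nef, we have on $\Gamma_i$
\begin{equation}\label{upper}
G\cdot H_1\leq3H_0\cdot H_1\leq21d_i-9e_i.
\end{equation}

\begin{lemm}\label{lower}
On $\Gamma_i$ we have $G\cdot H_1\geq24d_{i+1}-4e_{i+1}$.
\end{lemm}

Comparing with (\ref{upper}) and summing over $i$, we obtain $3\sum d_i+5\sum e_i\leq0$. This contradiction proves Proposition \ref{nocycle}, and only the lemma remains to be established.

\medskip
\noindent{\bf Proof of Lemma \ref{lower}.} Take a general hyperplane section of $V_{i+1}$. It avoids the finite set $Z$ of Proposition \ref{fibres}. Let $C\subset\Gamma_{i+1}$ be its inverse image, and let $C'\subset\Gamma_i$ be its inverse image under the residual line map. These are smooth irreducible curves, of classes $H_0$ and $H_1$ respectively, and $C'\rightarrow C$ has degree $16$.

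As $\ell$ runs through $C$, the spaces $\p(W/\ell)$ form a $\p^3$-bundle over $C$, and the $N(\ell)$ form a subscheme $N$ of it. A general $\ell\in C$ is of the first type, so the general fibre of $N\rightarrow C$ is finite by Proposition \ref{fibres}. Hence $N$ has the expected dimension $1$.

Let $\xi=c_1((\Pi/\ell)^*)$. On the $\p^3$-bundle we have
$$H^2=0,\qquad H\xi^3=d_{i+1},\qquad\xi^4=-d_{i+1},\qquad c_1(\Pi^*)=H+\xi.$$
The scheme $N$ is the locus where a section of $S^2\Pi^*\otimes\mathcal O(\xi)$ has rank at most one. By the formula of Harris and Tu \cite{HT}, its class is $4\prod_{j<l}(r_j+r_l)$, where the $r_j$ are the Chern roots of $\Pi^*$ increased by $\xi/2$. These are $H+\xi/2$, $\xi/2$ and $3\xi/2$, so
\begin{equation}\label{harristu}
[N]=16\xi^3+24H\xi^2,\qquad c_1(\Pi^*)\cdot[N]=24d_{i+1}.
\end{equation}
In particular the general fibre of $N$ has length $16$. It therefore consists of the $16$ distinct tangent planes given by $C'$. So the horizontal part of $[N]$ is the birational image of $C'$, and it contributes $G\cdot H_1$ to the intersection number in (\ref{harristu}).

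By Proposition \ref{fibres}, the vertical components are plane quartics $\Xi$, at most one in each fibre, lying over points $c\in C\cap E$. Each has degree $4$ for $c_1(\Pi^*)$. As $C\cdot E=e_{i+1}$, it suffices to show that the multiplicity $\mu$ of $\Xi$ in $N$ is at most the intersection multiplicity $\epsilon\geq1$ of $C$ and $E$ at $c$.

We work over the completed local ring $\C[[t]]$ of $C$ at $c$. Choose two sections of $W/\ell$ whose images under $\gamma$ are independent modulo $t$. The discriminant of the pencil spanned by these images has simple roots. By Hensel's lemma we may thus assume that the images are $x_0^2$ and $x_1^2$. Completing the basis suitably, we get coordinates in which
$$L_{00}=y_0,\qquad L_{11}=y_1,\qquad L_{01}=t^\epsilon y_2,$$
and we may assume that $\Xi=\{t=y_0=y_1R-Q_1^2=0\}$. At the generic point of $\Xi$ the coordinate $y_1$ is invertible, and $N$ is defined by
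$$y_0y_1=t^{2\epsilon}y_2^2,\qquad y_1R=Q_1^2,\qquad y_1Q_0=t^\epsilon y_2Q_1.$$
The first two equations define a discrete valuation ring with uniformizer $t$, in which $y_0$ has order $2\epsilon$. The multiplicity $\mu$ is the order of $y_1Q_0-t^\epsilon y_2Q_1$ in this ring. Modulo $t^{2\epsilon}$, this element equals the cubic form
$$\Theta=(y_1Q_0-t^\epsilon y_2Q_1)_{\mid y_0=0}\in\C[[t]][y_1,y_2,y_3].$$
Write $\Theta=t^j\Theta'$, with $\Theta'\neq0$ modulo $t$. The form $Q_1(0,0,y_2,y_3)$ is non-zero modulo $t$, since otherwise $y_1$ would divide the equation of $\Xi$. Setting $y_1=0$ in $\Theta$, we get $j\leq\epsilon$. A non-zero cubic does not vanish on an irreducible plane quartic, so $\Theta'$ is a unit in our ring. As $j<2\epsilon$, we conclude that $\mu=j\leq\epsilon$.
\cqfd

\section{Fields of definition\label{secfields}}

\subsection{Case of an arbitrary cubic}

The line of Theorem \ref{main} will be found among the lines through a rational point of $X$. Consider
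$$P_m=\{(\ell,x)\in F_m\times X,\ x\in\phi^m(\ell)\},$$
which is a $\p^1$-bundle over $F_m$. Thus $P_0$ is the universal line. The projection $q:P_0\rightarrow X$ is smooth along the lines of the first type. Its general fibre is a smooth connected curve of type $(2,3)$ in $\p^3$, of degree $6$ for $H$ (see \cite{CG}, \cite{GK}).

\begin{lemm}\label{connected}
For every $m$, the generic fibre of $P_m\rightarrow X$ is geometrically irreducible.
\end{lemm}
{\bf Proof.} Let $X'$ be the normalization of $X$ in the algebraic closure of $\C(X)$ in $\C(P_m)$. We must show that $X'=X$. Since the lemma holds for $m=0$, the ring $\C(P_0)\otimes_{\C(X)}\C(X')$ is a field. It lies between $\C(P_0)=\C(F)(t)$ and $\C(P_m)=\C(F_m)(t)$, so it is of the form $\kappa(t)$, with $\kappa$ finite over $\C(F)$. Hence the pull-back of $X'$ to $P_0$ is unramified along every divisor which dominates $F$.

If $X'\neq X$, then $X'\rightarrow X$ is ramified along a divisor $D\subset X$, because $X$ is smooth and simply connected. Every line meets $D$, so $q^{-1}(D)$ has a component dominating $F$. At the generic point of this component $q$ is smooth, and so the pull-back of $X'$ is ramified there. This is a contradiction.
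\cqfd

\noindent{\bf Proof of Theorem \ref{main}.} Intersecting $X$ with a line of $\p^5$, we find a point over an extension of degree at most $3$. So it suffices to prove the last assertion. We may assume that $k$ is finitely generated. By Koll\'ar's theorem \cite{Ko}, a smooth cubic of dimension at least $2$ with a $k$-point is unirational over $k$. Fix a dominant map $u:\A^4\dashrightarrow X$.

Let $B=\A^4\times\p^{14}$, where $\p^{14}$ parameterizes the hyperplanes $h$ of the Pl\"ucker space. Over the open set where $u$ is defined, put
$$Y_m=\{(s,h,\ell)\in B\times F_m,\ \ u(s)\in\phi^m(\ell),\ \ \phi^m(\ell)\in h\}.$$
Over the generic point of $\A^4$, this is a projective bundle over a curve, and the curve is geometrically irreducible by Lemma \ref{connected}. So there is a dense open set $B_m\subset B$ over which
$$Y_m\rightarrow Y_0\rightarrow B$$
are finite \'etale maps of geometrically irreducible varieties, of degrees $16^m$ and $6$.

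Apply Proposition \ref{recurrent} to the part of $Y_0$ lying over $B_0$, which dominates $F$. We get an embedding $k\subset\Q_p$, an integer $m$ and an open set $\Omega$. Shrinking $\Omega$, we may assume that it lies over $B_m$. Its image in $B_m(\Q_p)$ is open. In affine coordinates on $B$, this image contains a ball $c+p^\nu\Z_p^{18}$ with $c\in\Q^{18}$.

This ball contains a point $b\in B(k)$ over which the fibre of $Y_m$ is irreducible. This is Hilbert's irreducibility theorem with approximation, which can be seen as follows. The formulas
$$b_i=c_i+\frac{p^\nu}{1+p\sigma_i^3+p^2\tau_i^3}$$
define a map $\A^{36}\dashrightarrow B$ which sends all $\Q_p$-points into the ball. Its generic fibre is geometrically irreducible, so the pull-back of $Y_m$ is irreducible over $k(\sigma,\tau)$. One concludes by using that the finitely generated field $k$ is Hilbertian \cite[chapter 13]{FJ}.

The fibre of $Y_0$ over $b$ is then the spectrum of a field $K$ of degree $6$ over $k$, and it gives a line $\ell\in F(K)$. The $16^m$ preimages of $\ell$ are conjugate over $K$. As $b$ is in the image of $\Omega$, the line $\ell$ becomes $m$-recurrent under some embedding $K\subset\Q_p$, so it is $m$-recurrent. Proposition \ref{criterion} concludes the proof.
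\cqfd

\subsection{Case where the cubic contains a line}

In the space $\mathcal A$, the line $\ell_0$ is a triple line as soon as the single coefficient $a$ vanishes. For this reason, almost every form satisfies the hypothesis of the next lemma at some prime.

\begin{lemm}\label{reduction}
Let $p$ be odd. Let $f$ be a cubic form over $\Z_p$, vanishing on $\ell_0$ and defining a smooth cubic over $\Q_p$. Assume that its reduction is
$$\overline f=bw^3+y_0q_0+y_1q_1+y_2q_2,$$
where $b\neq0$ and the restrictions of the $q_i$ to $\ell_0$ are linearly independent. Then $\ell_0$ is $m_p$-recurrent, where $m_p$ is the order of the affine group of $\F_p^4$.
\end{lemm}
{\bf Proof.} In the scheme of lines over $\Z_p$, let $\mathcal U$ be the open set where $\gamma$ is surjective and $f$ does not vanish on the tangent plane. Surjectivity of $\gamma_\ell$ implies that of $\ell^*\otimes W/\ell\rightarrow S^3\ell^*$, so $\mathcal U$ is smooth of relative dimension $4$. Its generic fibre is $F^0$, and it contains the reduction $\bar o$ of $\ell_0$. The residual line is a morphism on $\mathcal U$, which fixes $\bar o$.

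The differential of this morphism at $\bar o$ depends only on $\overline f$. To compute its determinant, choose another lift of $\overline f$, of the same shape as $\overline f$ and with smooth generic fibre. This is possible because some smooth cubics have a triple line. For this lift $\ell_0$ is a fixed point, and $\phi^*\omega^2=4\omega^2$ shows that the determinant is $4$. So our morphism is \'etale at $\bar o$, and Lemma \ref{padic} applies.
\cqfd

\begin{lemm}\label{thin}
Fix $m$ and a number field $k$. For $f\in\mathcal A(k)$ outside a thin set, the cubic is smooth, $F$ has geometric Picard number one, and $\ell_0$ has $16^m$ preimages under $\phi^m$, all conjugate over $k$. The same holds in the space of all cubic forms vanishing on $\ell_0$.
\end{lemm}
{\bf Proof.} Let $\mathcal F$ be the irreducible variety of pairs $(f,\ell)$, where $\ell$ is a line on the smooth cubic $\{f=0\}$. Let $\mathcal F'$ be the dense open set where $\ell\in F^0$, $\phi(\ell)\neq\ell$, and $\ell$ has $16^m$ preimages. The preimages form a finite \'etale cover $\mathcal F''\rightarrow\mathcal F'$. As $\mathcal F''$ is open in $\mathcal F$, it is geometrically irreducible.

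Send $(f,\ell)\in\mathcal F'$ to the flag formed by the point $\ell\cap\phi(\ell)$, the line $\ell$ and its tangent plane. This map is $GL(W)$-equivariant, and one of its fibres is a dense open subset of $\mathcal A$. The flag variety is homogeneous with connected stabilizers. The irreducibility of $\mathcal F''$ therefore implies that of its fibres over the flag variety. Thus the preimages of $\ell_0$ form an irreducible cover of an open subset of $\mathcal A$, and its fibres over $k$-points are irreducible outside a thin set \cite[9.2]{Se}. For the space of all forms vanishing on $\ell_0$, use the Grassmannian instead of the flag variety.

For the Picard number we use Terasoma's argument \cite{Te}, as in \cite[section 1]{AV}. Outside a thin set, the image of the Galois group acting on the primitive $l$-adic cohomology of $X$ is the full arithmetic monodromy group of the family \cite[10.6]{Se}. Since every complex smooth cubic occurs in our families, their geometric monodromy has finite index in that of the universal family. Hence no non-zero primitive class has a finite orbit. So $X$ has no non-zero primitive algebraic class, and $F$ has geometric Picard number one by \cite{BD}.
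\cqfd

\noindent{\bf Proof of Theorem \ref{ground}.} 1) Consider the places $v$ of $k$ with $k_v=\Q_p$ and $p$ odd. The sum of $1/p$ over these places diverges. For $f\in\mathcal A(\mathcal O_k)$, the hypothesis of Lemma \ref{reduction} on the reduction at $v$ says that $a\equiv0$, that $b\not\equiv0$, and that a $3\times3$ matrix formed with nine other coefficients is invertible. This congruence condition has density at least $1/(3p)$.

By the Chinese remainder theorem, for any $\eta>0$ there is a finite set of such places such that the forms satisfying the condition at one of them at least have density greater than $1-\eta$. Remove the thin sets given by Lemma \ref{thin} for the finitely many corresponding integers $m_p$. They have density zero by Cohen's theorem \cite[13.1]{Se}. Proposition \ref{criterion} applies to the remaining forms. Since $\eta$ is arbitrary, this proves the first assertion.

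Among all the forms vanishing on $\ell_0$, the condition of Lemma \ref{reduction} at one place has positive density, and the same argument gives the second assertion.

\smallskip
2) We first check smoothness. Up to constants, the partial derivatives of (\ref{example}) are
$$x_0y_0+x_1y_2+9w^2,\qquad x_0y_2+x_1y_1+y_0^2,\qquad x_0^2+4x_1y_0,$$
$$x_1^2+15y_1^2,\qquad2x_0x_1+15y_2^2,\qquad w(12x_0+5w).$$
They have no common zero in $\p^5$ with $x_1=0$. At a common zero with $x_1=1$ and $x_0=x$, we find successively $y_0=-x^2/4$, then $y_2=x^2(x/4-\beta)$ with $\beta\in\{0,1296/25\}$, and then $y_1\in\Q(x)$. The fifth equation shows that $x=0$ or $15x^3(x/4-\beta)^2+2=0$. This quintic is irreducible, its reciprocal being an Eisenstein polynomial at $3$. So $\Q(x)$ has odd degree, which contradicts $15y_1^2=-1$.

Next we compute the preimages of $\ell_0$. In the chart $y_1=1$, the scheme $N(\ell_0)$ is defined by
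$$y_0=y_2^2,\qquad9w^2=y_2^5,\qquad y_2^8=5(1+y_2^3+w^3).$$
On this scheme $y_2$ is invertible. Setting $t=3w/y_2^2$, we get $y_2=t^2$, $w=t^5/3$, and the single equation
$$t^{16}=5\,(1+t^6+t^{15}/27).$$
This is an Eisenstein equation at $5$. So $\ell_0$ has $16$ preimages under $\phi$, conjugate over $\Q$.

Finally, we show that $\ell_0$ is $1$-recurrent. We are in the situation of Lemma \ref{reduction} with $p=3$, and it suffices to see that the affine transformation of Lemma \ref{padic} is the identity. Centre the coordinates $z$ at $\ell_0$. The line $\phi(\ell_0)$ is given by $y_0=y_1=y_2=18x_0+5w=0$. It is congruent to $\ell_0$ modulo $9$, so $c\equiv0$ modulo $3$. A tangent vector at the reduction of $\ell_0$ is a line over $\F_3[\varepsilon]/(\varepsilon^2)$ of the form
$$y_i=\varepsilon\sigma_i(x_0,x_1),\quad w=\varepsilon\theta(x_0,x_1),\qquad\mbox{with}\quad x_0^2\sigma_0+2x_0x_1\sigma_2+x_1^2\sigma_1=0.$$
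On the plane $y_i=\varepsilon\sigma_i$, the cubic form restricts to $5w^3=5(w-\varepsilon\theta)^3$. So this line is its own residual line, and $J$ is the identity modulo $3$. We conclude by Proposition \ref{criterion} with $m=1$.
\cqfd

\subsection{Case of two diagonal cubics}

{\bf Proof of Proposition \ref{limits}.} 1) Let $\widehat k=\C((a_1))\cdots((a_5))$, with its valuation $v$ with values in $\Z^5$. Writing $K\otimes_k\widehat k$ as a product of fields, we see that it suffices to prove the statement for a finite extension $L$ of $\widehat k$. The value group $\Lambda$ of $L$ contains $\Z^5$ with index $[L:\widehat k]$.

Suppose that $9$ does not divide this index. Then the kernel of $(\Z/3\Z)^5\rightarrow\Lambda/3\Lambda$ has order at most $3$. Put $a_0=1$. The fifteen elements $v(a_i)-v(a_j)$, $i<j$, generate distinct subgroups of order $3$ of $(\Z/3\Z)^5$. So after removing one index $i$, the $v(a_j)$ are pairwise distinct modulo $3\Lambda$. The non-zero terms of $\sum_{j\neq i}a_jx_j^3$ then have distinct valuations, and the hyperplane section $x_i=0$ has no $L$-point. Hence the cubic contains no line defined over $L$.

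\smallskip
2) The cubic contains the line $x_0+x_1=x_2+x_3=x_4=x_5=0$. Put $a_i=\alpha_i^3$. Over $\C(\alpha_1,\alpha_2,\alpha_3)$, the matrix ${\rm diag}(1,1,\alpha_1,\alpha_1,\alpha_2,\alpha_3)$ identifies our cubic with the Fermat cubic. Let $F^{\rm Fer}$ be the variety of lines of the latter. The group $\mu_3^3$ acts faithfully on $F^{\rm Fer}$, through matrices of the same form.

A point of $F(k)$ gives an equivariant rational map $\A^3_\C\dashrightarrow F^{\rm Fer}$. The pull-back of $\omega$ by this map is zero, so its image has dimension at most $2$. By Buhler and Reichstein \cite[Theorem 6.1]{BR}, the group $\mu_3^3$ has essential dimension $3$. In other words, a variety with a faithful action which is equivariantly dominated by $\A^3$ has dimension $3$. So the image is fixed pointwise by some non-trivial element of $\mu_3^3$. Under our identification, $F(k)$ is therefore contained in the union of the fixed loci of these elements, which is a proper closed subset.
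\cqfd

\end{document}
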